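\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\ch}{\operatorname{ch}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{The mixed $A_2$--$A_\infty$ bound by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hyt\"onen--P\'erez inequality
\begin{equation*}
  \Norm{T}{\mathscr{B}(L^2(w))}\leq c_{d,T}\,[w]_{A_2}^{1/2}\big([w]_{A_\infty}'+[w^{-1}]_{A_\infty}'\big)^{1/2}
\end{equation*}
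for Calder\'on--Zygmund operators. After the usual reduction to a sparse form, which we include, the proof is a summation by parts followed by the Cauchy--Schwarz inequality. The two $A_\infty$ constants come from the two terms of the product rule. The weighted argument uses no two-weight testing theorem and no principal cubes. It also gives the $A_p$--$A_\infty$ bound of Hyt\"onen and Lacey, without extrapolation.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A Calder\'on--Zygmund operator $T$ on $\R^d$ is bounded on $L^p(w)$, $1<p<\infty$, whenever the weight $w$ has a finite Muckenhoupt constant
\begin{equation*}
  [w]_{A_p}:=\sup_Q\ave{w}_Q\ave{w^{-1/(p-1)}}_Q^{p-1},\qquad \ave{w}_Q:=\frac{w(Q)}{\abs{Q}}:=\frac{1}{\abs{Q}}\int_Q w.
\end{equation*}
Here and below, cubes are half-open with sides parallel to the axes, and weights are locally integrable and positive almost everywhere. By Hyt\"onen's $A_2$ theorem \cite{H:A2}, the norm of $T$ on $L^2(w)$ is at most a multiple of $[w]_{A_2}$.

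\subsection{The mixed bounds}

Hyt\"onen and P\'erez found that half of this power can be carried by the Fujii--Wilson constants of $w$ and $w^{-1}$, where
\begin{equation*}
  [w]_{A_\infty}':=\sup_Q\frac{1}{w(Q)}\int_Q M(w\chi_Q)
\end{equation*}
and $M$ is the uncentred Hardy--Littlewood maximal operator over cubes. Our aim is a simpler proof of their theorem.

\begin{theorem}[Hyt\"onen--P\'erez \cite{HP}]\label{thm:A2}
If $T$ is a Calder\'on--Zygmund operator, $w\in A_2$ and $\si=w^{-1}$, then
\begin{equation*}
  \Norm{T}{\mathscr{B}(L^2(w))}\leq c_{d,T}\,[w]_{A_2}^{1/2}\big([w]_{A_\infty}'+[\si]_{A_\infty}'\big)^{1/2}.
\end{equation*}
\end{theorem}

With one more computation, the argument covers all exponents.

\begin{theorem}[Hyt\"onen--Lacey \cite{HL}]\label{thm:Ap}
If $T$ is a Calder\'on--Zygmund operator, $1<p<\infty$, $w\in A_p$ and $\si=w^{-1/(p-1)}$, then
\begin{equation*}
  \Norm{T}{\mathscr{B}(L^p(w))}\leq c_{d,p,T}\,[w]_{A_p}^{1/p}\big(([w]_{A_\infty}')^{1/p'}+([\si]_{A_\infty}')^{1/p}\big).
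\end{equation*}
\end{theorem}

\subsection{Earlier proofs}

The proof in \cite{HP} rests on the representation of $T$ by random dyadic shifts, a two-weight testing theorem for shifts, and an exponential distribution estimate within a corona decomposition. Shifts have since been replaced by sparse operators \cite{Lerner:simple,CR,LN,Lacey,Lerner:pointwise}, and the version of this reduction due to Lerner and Ombrosi \cite{LO} takes about a page.

For sparse operators the linear $A_2$ bound has a proof of a few lines \cite{CMP}, but the mixed bound has needed more. The shortest route known to us is that of Hyt\"onen \cite{H:remarks}. It first characterizes the two-weight norm of a positive dyadic operator by two Sawyer-type testing conditions, and then verifies these conditions. The characterization is due to Nazarov, Treil and Volberg \cite{NTV} and to Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; its proofs use a Bellman function or stopping cubes adapted to the functions, see also \cite{Treil} and \cite[Section~6]{H:remarks}. It is remarked in \cite{H:remarks} that such a theorem seems necessary for the mixed bound, and testing is also the method of \cite{HLi} and of the recent extensions \cite{GL,WX}. The arguments of \cite{LL,HoLi} do not quote a testing theorem. They instead split the cubes according to the size of the local $A_p$ product and use stopping cubes within each part.

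\subsection{The present approach}

We keep the reduction of \cite{LO} and replace all that follows it. The starting point is that, for the cubes $Q$ of a sparse collection,
\begin{equation}\label{eq:idea}
  \sum_{Q\subseteq R}\ave{w}_Q\ave{\si}_Q\abs{Q}\lesssim[w]_{A_2}^{1/2}\si(R)^{1/2}w(R)^{1/2}.
\end{equation}
This has the required power of $[w]_{A_2}$ and no $A_\infty$ constant. A summation by parts brings these sums into the sparse form, multiplied by the increments of a product $FG$ of two maximal averages. In each term of the product rule
\begin{equation*}
  \Delta(FG)\leq G\,\Delta F+F\,\Delta G,
\end{equation*}
the differenced factor is square summable with an absolute constant, and only the other factor costs an $A_\infty$ constant. This is why the two $A_\infty$ constants are added and not multiplied. The sparse collection is never decomposed in this argument.

The closest earlier work is that of H\"anninen and Verbitsky. They use the increments of maximal averages \cite[Section~3.4]{HV} to reduce the $L^p\to L^q$ boundedness of a positive dyadic operator, for $q<p$, to that of two maximal operators built from sums like the one in \eqref{eq:idea} \cite[Proposition~2.3]{HV}. Before that, H\"anninen \cite[Theorem~1.5]{Han} had shown with parallel stopping cubes that a condition of the form \eqref{eq:idea} implies a two-weight bound, in terms of the $A_\infty$ constants of the two weights relative to each other. To prove \eqref{eq:idea} we integrate the familiar weak type estimate for the bilinear maximal function \cite{LOPTT}; related sums are estimated in \cite[Section~5]{H:remarks}. The $A_\infty$ constants enter through the same one-line computation as in \cite{HP}, which we repeat. Our contribution is the observation that \eqref{eq:idea} and the product rule lead directly to the sharp mixed bound.

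\subsection{Definitions and classical facts}

A \emph{Calder\'on--Zygmund operator} is a bounded linear operator $T$ on $L^2(\R^d)$ such that $T\phi(x)=\int K(x,y)\phi(y)\ud y$ for bounded, compactly supported $\phi$ and almost every $x$ outside the support of $\phi$. The kernel satisfies $\abs{K(x,y)}\leq C\abs{x-y}^{-d}$ and, for some $\alpha\in(0,1]$,
\begin{equation*}
  \abs{K(x,y)-K(z,y)}+\abs{K(y,x)-K(y,z)}\leq C\frac{\abs{x-z}^\alpha}{\abs{z-y}^{d+\alpha}}
  \qquad\text{if }\abs{x-z}\leq\tfrac12\abs{z-y}.
\end{equation*}

A collection $\mathscr{S}$ of cubes is \emph{nested} if, whenever two of its cubes meet, one contains the other. It is \emph{$\eta$-sparse} if there are pairwise disjoint measurable sets $E(Q)\subseteq Q$, $Q\in\mathscr{S}$, with $\abs{E(Q)}\geq\eta\abs{Q}$.

We use three textbook results without proof. Two of them are Lebesgue's differentiation theorem and the unweighted weak type $(1,1)$ of $M$ and $T$; see \cite{Duo}. The third is Doob's maximal inequality \cite[Section~3.2]{HNVW}: for a finite nested collection $\mathscr{S}$, any weight $\si$, any $f\geq0$ and $1<p<\infty$,
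\begin{equation}\label{eq:Doob}
  \Big\|\max_{Q\in\mathscr{S}}\ave{f}_Q^\si\chi_Q\Big\|_{L^p(\si)}\leq p'\Norm{f}{L^p(\si)},
  \qquad\ave{f}_Q^\si:=\frac{1}{\si(Q)}\int_Q f\si.
\end{equation}

\section{The $A_2$--$A_\infty$ bound for Calder\'on--Zygmund operators}

\subsection{Reduction to a sparse version}

Theorem~\ref{thm:A2} follows from two statements. The first is the known sparse domination, which involves no weights. Its proof is included in Section~\ref{sec:domination}.

\begin{proposition}\label{prop:domination}
Let $T$ be a Calder\'on--Zygmund operator, let $\phi$ and $\psi$ be bounded and compactly supported, and put $N=2\cdot3^d$. There are nested, $\frac1N$-sparse collections $\mathscr{S}_1,\ldots,\mathscr{S}_N$ such that
\begin{equation*}
  \int\abs{T\phi}\abs{\psi}\leq c_{d,T}\sum_{i=1}^N\sum_{Q\in\mathscr{S}_i}\ave{\abs{\phi}}_Q\ave{\abs{\psi}}_Q\abs{Q}.
\end{equation*}
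\end{proposition}

The second is the weighted estimate, in which the weights need not be related.

\begin{theorem}\label{thm:sparse}
Let $\mathscr{S}$ be nested and $\eta$-sparse, and let $w,\si$ be weights such that $\ave{w}_Q\ave{\si}_Q\leq A$ for all $Q\in\mathscr{S}$. If $f,g\geq0$ and $\Norm{f}{L^2(\si)}=\Norm{g}{L^2(w)}=1$, then
\begin{equation}\label{eq:key}
  \sum_{Q\in\mathscr{S}}\ave{f\si}_Q\ave{gw}_Q\abs{Q}
  \leq 8\eta^{-3/2}A^{1/2}\big(([w]_{A_\infty}')^{1/2}+([\si]_{A_\infty}')^{1/2}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A2}]
Let $\phi,\psi$ be bounded and compactly supported, with $\Norm{\phi}{L^2(w)}=\Norm{\psi}{L^2(\si)}=1$. Then $f=\abs{\phi}/\si$ and $g=\abs{\psi}/w$ have norm one in $L^2(\si)$ and $L^2(w)$, respectively. Applying \eqref{eq:key} with $A=[w]_{A_2}$ to each $\mathscr{S}_i$, we get
\begin{equation*}
  \int\abs{T\phi}\abs{\psi}\leq c_{d,T}\,[w]_{A_2}^{1/2}\big([w]_{A_\infty}'+[\si]_{A_\infty}'\big)^{1/2}.
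\end{equation*}
The supremum of the left side over $\psi$ is $\Norm{T\phi}{L^2(w)}$, and bounded, compactly supported functions are dense in $L^2(w)$.
\end{proof}

\subsection{Proof of the sparse estimate \eqref{eq:key}}\label{sec:key}

By monotone convergence we may assume that $\mathscr{S}$ is finite. All cubes in this subsection belong to $\mathscr{S}$, and we write $a_Q:=\ave{w}_Q\ave{\si}_Q$.

\begin{lemma}\label{lem:packing}
For every $R\in\mathscr{S}$,
\begin{align}
  \sum_{Q\subseteq R}\si(Q)&\leq\eta^{-1}[\si]_{A_\infty}'\,\si(R),\label{eq:packAinfty}\\
  \sum_{Q\subseteq R}a_Q\abs{Q}&\leq2\eta^{-1}A^{1/2}\si(R)^{1/2}w(R)^{1/2}.\label{eq:packA2}
\end{align}
\end{lemma}

\begin{proof}
For $Q\subseteq R$ we have $\eta\,\si(Q)\leq\ave{\si}_Q\abs{E(Q)}\leq\int_{E(Q)}M(\si\chi_R)$. Summing over $Q$ gives \eqref{eq:packAinfty}.

For $t>0$, let $P$ run over the maximal cubes among those $Q\subseteq R$ with $a_Q>t$. They are disjoint, and $a_P>t$ means that $\abs{P}<t^{-1/2}\si(P)^{1/2}w(P)^{1/2}$. By sparseness and the Cauchy--Schwarz inequality,
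\begin{equation}\label{eq:level}
  \eta\sum_{Q\subseteq R:\,a_Q>t}\abs{Q}\leq\sum_P\abs{P}\leq t^{-1/2}\si(R)^{1/2}w(R)^{1/2}.
\end{equation}
Integration over $0<t<A$ gives \eqref{eq:packA2}.
\end{proof}

Let $\hat R$ be the smallest cube of $\mathscr{S}$ that strictly contains $R$. For a family of numbers $(X_Q)_{Q\in\mathscr{S}}$ put $\Delta X_R:=X_R-X_{\hat R}$, with $X_{\hat R}:=0$ if $R$ is maximal. Then $X_Q=\sum_{R\supseteq Q}\Delta X_R$, so for any coefficients $c_Q$ we can sum by parts:
\begin{equation}\label{eq:parts}
  \sum_Q X_Q\,c_Q=\sum_R\Delta X_R\sum_{Q\subseteq R}c_Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The maximal averages
\begin{equation*}
  F_Q:=\max_{R\supseteq Q}\ave{f}_R^\si,\qquad G_Q:=\max_{R\supseteq Q}\ave{g}_R^w
\end{equation*}
have nonnegative increments. At each point, the sum $\sum_R\Delta(F^2)_R\,\chi_R$ telescopes to $(\max_Q\ave{f}_Q^\si\chi_Q)^2$. Since $(s-t)^2\leq s^2-t^2$ for $s\geq t\geq0$, Doob's inequality \eqref{eq:Doob} gives
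\begin{equation}\label{eq:increments}
  \sum_R(\Delta F_R)^2\si(R)\leq\sum_R\Delta(F^2)_R\,\si(R)\leq4.
\end{equation}
By \eqref{eq:parts}, \eqref{eq:packAinfty} and the last inequality,
\begin{equation}\label{eq:values}
  \sum_Q F_Q^2\,\si(Q)=\sum_R\Delta(F^2)_R\sum_{Q\subseteq R}\si(Q)\leq4\eta^{-1}[\si]_{A_\infty}'.
\end{equation}
The same two estimates hold for $G$ and $w$.

Now $\Delta(FG)_R=G_R\Delta F_R+F_{\hat R}\Delta G_R\leq G_R\Delta F_R+F_R\Delta G_R$. Hence \eqref{eq:parts} and \eqref{eq:packA2} give
\begin{equation*}
\begin{split}
  \sum_Q\ave{f\si}_Q\ave{gw}_Q\abs{Q}
  &\leq\sum_Q F_QG_Q\,a_Q\abs{Q}
   =\sum_R\Delta(FG)_R\sum_{Q\subseteq R}a_Q\abs{Q}\\
  &\leq2\eta^{-1}A^{1/2}\sum_R\big(G_R\Delta F_R+F_R\Delta G_R\big)\si(R)^{1/2}w(R)^{1/2}.
\end{split}
\end{equation*}
By the Cauchy--Schwarz inequality, \eqref{eq:increments} for $F$ and \eqref{eq:values} for $G$, the terms with $G_R\Delta F_R$ contribute to the last sum at most
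\begin{equation*}
  \Big(\sum_R(\Delta F_R)^2\si(R)\Big)^{1/2}\Big(\sum_R G_R^2\,w(R)\Big)^{1/2}
  \leq4\big(\eta^{-1}[w]_{A_\infty}'\big)^{1/2}.
\end{equation*}
By symmetry, the terms with $F_R\Delta G_R$ contribute at most $4(\eta^{-1}[\si]_{A_\infty}')^{1/2}$. This proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:domination}}\label{sec:domination}

Nothing in this subsection is new. The construction is that of Lerner and Ombrosi \cite{LO}, and the last step is a variant of the three lattice theorem, see \cite{LN}. The constants depend only on $d$ and $T$.

Fix a cube $Q_0$ that contains the supports of $\phi$ and $\psi$. For a dyadic subcube $Q$ of $Q_0$, let $\ell(Q)$ be its side length and $3Q$ its concentric triple. Put $\phi_Q:=\phi\chi_{3Q}$ and
\begin{equation*}
  B(Q):=\big\{x\in Q:\abs{T\phi_Q(x)}+M\phi_Q(x)>C_0\ave{\abs{\phi}}_{3Q}\big\}.
\end{equation*}
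By the weak type $(1,1)$ of $T$ and $M$, we can fix $C_0$ so that $\abs{B(Q)}\leq2^{-d-2}\abs{Q}$ for all $Q$. Let $\ch(Q)$ consist of the maximal dyadic cubes $P\subseteq Q$ with $\abs{P\cap B(Q)}>2^{-d-1}\abs{P}$. By Lebesgue's theorem they cover almost all of $B(Q)$. Moreover,
\begin{equation}\label{eq:children}
  \sum_{P\in\ch(Q)}\abs{P}\leq2^{d+1}\abs{B(Q)}\leq\tfrac12\abs{Q},\qquad
  \abs{P\cap B(Q)}\leq\tfrac12\abs{P}\quad(P\in\ch(Q)),
\end{equation}
the last inequality because the dyadic parent of $P$ fails the selection condition. We claim that, almost everywhere,
\begin{equation}\label{eq:recursion}
  \abs{T\phi_Q}\chi_Q\leq C\ave{\abs{\phi}}_{3Q}\chi_Q+\sum_{P\in\ch(Q)}\abs{T\phi_P}\chi_P.
\end{equation}

Outside the cubes $P\in\ch(Q)$, this follows from the definition of $B(Q)$. On such a cube $P$, the difference $T\phi_Q-T\phi_P$ agrees almost everywhere with
\begin{equation*}
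  u(x):=\int_{3Q\setminus3P}K(x,y)\phi(y)\ud y.
\end{equation*}
For all $x,z\in P$ we have
\begin{equation*}
  \abs{u(x)-u(z)}\leq C\int_{\abs{z-y}\geq\ell(P)}\frac{\ell(P)^\alpha}{\abs{z-y}^{d+\alpha}}\abs{\phi_Q(y)}\ud y\leq CM\phi_Q(z).
\end{equation*}
The first step uses the smoothness of $K$ where $\abs{z-y}\geq2\sqrt{d}\,\ell(P)$ and its size elsewhere; the second is a sum over dyadic annuli. By \eqref{eq:children} and $\abs{B(P)}\leq\frac18\abs{P}$, we can choose $z\in P\setminus(B(Q)\cup B(P))$ with $u(z)=T\phi_Q(z)-T\phi_P(z)$. At this point,
\begin{equation*}
  \abs{T\phi_Q(z)}+M\phi_Q(z)\leq C_0\ave{\abs{\phi}}_{3Q},\qquad
  \abs{T\phi_P(z)}\leq C_0\ave{\abs{\phi}}_{3P}\leq C_0M\phi_Q(z).
\end{equation*}
Thus $\abs{u}\leq C\ave{\abs{\phi}}_{3Q}$ on $P$, which proves \eqref{eq:recursion}.

Let $\mathscr{F}$ be the smallest collection that contains $Q_0$ and, with each $Q$, the cubes of $\ch(Q)$. By \eqref{eq:children} it is $\frac12$-sparse, with $E(Q):=Q\setminus\bigcup_{P\in\ch(Q)}P$. We iterate \eqref{eq:recursion}, starting from $\phi_{Q_0}=\phi$. The remainder after $k$ steps vanishes outside a set of measure at most $2^{-k}\abs{Q_0}$. Therefore $\abs{T\phi}\leq C\sum_{Q\in\mathscr{F}}\ave{\abs{\phi}}_{3Q}\chi_Q$ almost everywhere on $Q_0$, and
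\begin{equation*}
  \int\abs{T\phi}\abs{\psi}\leq C\sum_{Q\in\mathscr{F}}\ave{\abs{\phi}}_{3Q}\ave{\abs{\psi}}_{3Q}\abs{3Q}.
\end{equation*}
The same sets $E(Q)$ show that the cubes $3Q$, $Q\in\mathscr{F}$, form a $\frac1N$-sparse collection.

It remains to divide them into $N$ nested classes. In coordinates where $Q_0=[0,1)^d$, each of them has the form $2^{-k}(m+[0,3)^d)$ with $k\geq0$ and $m\in\Z^d$. Classify them by $k$ modulo $2$ and $m$ modulo $3\Z^d$. Suppose that $(k,m)$ and $(k+2j,m')$, $j\geq0$, are in the same class. The cubes $2^{-k-2j}(n+[0,3)^d)$, $n\in m'+3\Z^d$, tile $\R^d$, and the second cube is one of the tiles. The first cube equals $2^{-k-2j}(4^jm+[0,3\cdot4^j)^d)$, which is a union of tiles because $4^jm\in m'+3\Z^d$. So it either contains the second cube or is disjoint from it. This completes the proof of Proposition~\ref{prop:domination}, and of Theorem~\ref{thm:A2}.\qed

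\section{The $A_p$ theory, proof of Theorem~\ref{thm:Ap}}

Let $w\in A_p$, $\si=w^{-1/(p-1)}$ and $A=[w]_{A_p}$. We keep the other notation of Section~\ref{sec:key}, with $\mathscr{S}$ finite, nested and $\eta$-sparse. Only \eqref{eq:packA2} needs a new computation.

\begin{lemma}\label{lem:packAp}
For every $R\in\mathscr{S}$,
\begin{equation*}
  \sum_{Q\subseteq R}a_Q\abs{Q}\leq\max\{p,p'\}\,\eta^{-1}A^{1/p}\si(R)^{1/p}w(R)^{1/p'}.
\end{equation*}
\end{lemma}

\begin{proof}
The case $p=2$ is \eqref{eq:packA2}. Since $[\si]_{A_{p'}}^{1/p'}=[w]_{A_p}^{1/p}$, the claim is unchanged when $(p,w,\si)$ is replaced by $(p',\si,w)$. We may thus assume that $p<2$, and we put $s:=1/(2-p)>1$. The cubes $P$ in \eqref{eq:level} satisfy $t<a_P\leq A\ave{\si}_P^{2-p}$, so that $\abs{P}\leq(A/t)^s\si(P)$. Hence
\begin{equation*}
  \eta\sum_{Q\subseteq R:\,a_Q>t}\abs{Q}\leq\min\big\{t^{-1/2}\si(R)^{1/2}w(R)^{1/2},\ (A/t)^s\si(R)\big\}.
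\end{equation*}
The two bounds agree at $t=\tau$, where $\tau^{1/2}=A^{1/p}(\si(R)/w(R))^{1/p-1/2}$. The integral of their minimum over $t>0$ is
\begin{equation*}
  \Big(2+\frac{1}{s-1}\Big)\tau^{1/2}\si(R)^{1/2}w(R)^{1/2}=p'A^{1/p}\si(R)^{1/p}w(R)^{1/p'}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ap}]
Let $f,g\geq0$ and $\Norm{f}{L^p(\si)}=\Norm{g}{L^{p'}(w)}=1$. Since $(\Delta F_R)^p\leq\Delta(F^p)_R$, the proofs of \eqref{eq:increments} and \eqref{eq:values} give
\begin{equation*}
  \sum_R(\Delta F_R)^p\si(R)\leq(p')^p,\qquad\sum_R F_R^p\,\si(R)\leq(p')^p\eta^{-1}[\si]_{A_\infty}',
\end{equation*}
and likewise with $(G,w,p')$ in place of $(F,\si,p)$. By \eqref{eq:parts}, Lemma~\ref{lem:packAp} and H\"older's inequality,
\begin{equation*}
\begin{split}
  \sum_Q\ave{f\si}_Q\ave{gw}_Q\abs{Q}
  &\leq c_{p,\eta}A^{1/p}\sum_R\big(G_R\Delta F_R+F_R\Delta G_R\big)\si(R)^{1/p}w(R)^{1/p'}\\
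  &\leq c_{p,\eta}'A^{1/p}\big(([w]_{A_\infty}')^{1/p'}+([\si]_{A_\infty}')^{1/p}\big).
\end{split}
\end{equation*}
This extends to infinite $\mathscr{S}$ by monotone convergence. If $\phi,\psi$ are bounded and compactly supported with $\Norm{\phi}{L^p(w)}=\Norm{\psi}{L^{p'}(\si)}=1$, then $f=\abs{\phi}/\si$ and $g=\abs{\psi}/w$ are normalized as above. Proposition~\ref{prop:domination}, duality and density now finish the proof as they did for $p=2$.
\end{proof}

\end{document}
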